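# Bounded multiplicities in flagged Weyl modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Lin and Peng characterized the diagrams whose dual flagged Weyl character has all coefficients at most 1 by finitely many forbidden subdiagrams. We prove that such a characterization exists for every bound $k$. A coefficient larger than $k$ is always witnessed by a subdiagram with $O(k\log k)$ columns and $O(k^2\log k)$ rows, and the column bound is optimal up to the logarithm. In particular, the Schubert polynomials with coefficients at most $k$ are characterized by finitely many forbidden permutation patterns. We also give a polynomial-time criterion for an individual coefficient to equal 1.

## 1. Introduction

A *diagram* is a list $D=(D_1,\dots,D_m)$ of subsets of $[n]$, called its columns. The elements of $[n]$ are its rows, numbered from the top. A *subdiagram* is obtained by deleting rows and columns and renumbering.

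For sets of equal size, write $A\le B$ if the $i$-th smallest element of $A$ is at most that of $B$ for every $i$. A *state* of $D$ is a list $C=(C_1,\dots,C_m)$ with $C_j\le D_j$ for all $j$. Its *weight* $a$ is given by $a_i=\#\{j:i\in C_j\}$.

Let $Y$ be the upper unitriangular $n\times n$ matrix with indeterminates $y_{il}$ above the diagonal. Let $\Delta_j(A)$ be its minor with rows $A$ and columns $D_j$. This minor is nonzero exactly when $A\le D_j$. Put
$$\Delta_C=\prod_j\Delta_j(C_j),\qquad V_a=\operatorname{span}_{\mathbb C}\{\Delta_C: C\text{ a state of weight }a\}.$$
The dual character of the flagged Weyl module of $D$ is
$$\chi_D=\sum_a(\dim V_a)\,x^a .$$
(The usual definition also has indeterminates on the diagonal. Rescaling the rows multiplies all $\Delta_C$ of a given weight by the same monomial, so the dimensions agree.) Rothe diagrams give Schubert polynomials [KP], and skyline diagrams give key polynomials. We write $M(D)$ for the largest coefficient of $\chi_D$.

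### Previous results

Fink, Mészáros and St. Dizier [FMS] characterized the zero-one Schubert polynomials by twelve forbidden patterns. Hodges and Yong [HY] treated key polynomials. For general diagrams, Mészáros, St. Dizier and Tanjaya [MST] found six configurations with four rows and two columns that force $M(D)>1$, and conjectured the converse. Guo, Lin and Peng [GLP] proved it. Zero-one criteria are also known for Grothendieck polynomials [CFY] and unflagged Weyl modules [LZZ].

All these results concern the bound 1. By [FMS, Theorem 1.2], the permutations whose Schubert polynomials have coefficients at most $k$ form a pattern class, but a pattern class can have infinitely many minimal forbidden patterns. To my knowledge, finiteness was not known for any $k\ge2$.

For individual coefficients, Berenstein and Zelevinsky [BZ] determined the weights of multiplicity one in irreducible representations. Adve, Robichaux and Yong [ARY] showed that vanishing of a coefficient of a Schubert polynomial is decidable in polynomial time, while computing the coefficient is #P-complete.

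### New results

For an integer $k\ge1$ put
$$m_k=50k\log_2(2k),\qquad n_k=12(k+1)\,m_k .$$

**Theorem A.** *A diagram $D$ has $M(D)>k$ if and only if it has a subdiagram $D'$ with at most $m_k$ columns and at most $n_k$ rows such that $M(D')>k$. Hence the condition $M(D)\le k$ is characterized by a finite, computable list of forbidden subdiagrams. One cannot replace $m_k$ by a number below $2k$, or $n_k$ by a number below $k+2$.*

**Corollary B.** *The permutations $w$ for which all coefficients of $\mathfrak S_w$ are at most $k$ are characterized by finitely many forbidden patterns, each of length at most $m_k+n_k$. The key polynomials with coefficients at most $k$ are characterized by finitely many forbidden skyline subdiagrams.*

For $k=1$ our method recovers the exact list of [GLP] (Lemma 5), and we do not use their theorem. For $k\ge2$ we bound the forbidden subdiagrams but do not enumerate them.

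The second theorem treats one coefficient at a time, for an arbitrary diagram. The *exchange digraph* of a state $C$ has vertex set $[n]$. It has an arc $l\to i$ of colour $j$ whenever $l\in C_j$, $i\notin C_j$ and $C_j-l+i\le D_j$. This arc has *label* $\Delta_j(C_j-l+i)/\Delta_j(C_j)$. The label of a directed cycle is the product of the labels of its arcs.

**Theorem C.** *Let $C$ be any state of weight $a$. Let $\tau$ be the transcendence degree over $\mathbb C$ of the field generated by its cycle labels. Then $[x^a]\chi_D\ge1+\tau$, and the following are equivalent:*

1. *$[x^a]\chi_D=1$.*
2. *Every directed cycle has label $1$.*
3. *$[x^{ta}]\chi_{tD}=1$ for all integers $t\ge1$, where $tD$ repeats every column $t$ times.*

*Whether $[x^a]\chi_D=1$ can be decided in deterministic time polynomial in $n$ and $m$.*

The implication (1)⇒(3) is an analogue of Fulton's conjecture on Littlewood–Richardson coefficients, proved in [KTW].

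## 2. Atoms

All intervals are intervals of integers, and $[u,v)=[u,v-1]$. A row is a *box* of column $j$ if it lies in $D_j$, and a *hole* otherwise. Let $\alpha_j$ be the first hole and $\beta_j$ the last box. The *window* of column $j$ is $I_j=[\alpha_j,\beta_j]$, taken to be empty if $D_j$ is an initial interval. Let $G_j$ be the graph whose edges $il$ join a hole $i$ to a box $l>i$. For a matching $\phi$, write $\partial\phi$ for its set of endpoints.

If $|A|=|D_j|$, the *height* of $A$ in column $j$ is the function
$$f(x)=|A\cap[x]|-|D_j\cap[x]|\qquad(0\le x\le n).$$
We have $A\le D_j$ if and only if $f\ge0$. Matching up-steps with down-steps shows that this holds if and only if $A=D_j\triangle\partial\phi$ for a matching $\phi$ of $G_j$. In that case $A\triangle D_j\subseteq I_j$.

An *excursion* of $A\le D_j$ is an interval $[u,v]$ with $u<v$, $f(u-1)=f(v)=0$, and $f>0$ on $[u,v)$. Then $u\in A\setminus D_j$ and $v\in D_j\setminus A$, so distinct excursions are disjoint. The *atom* of the excursion is the minor of $Y$ with rows $A\cap[u,v]$ and columns $D_j\cap[u,v]$. We call $[u,v]$ the *interval* of the atom. An atom has zero constant term and involves only variables with both indices in its interval.

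**Lemma 1.**

(a) *$\Delta_j(A)$ is the product of the atoms of $A$.*

(b) *Atoms are irreducible. Proportional atoms have the same row set and column set.*

(c) *The polynomial $\Delta_C$ determines the weight of $C$. If a product of atoms $g$ divides $\Delta_C$, then $\Delta_C/g=\Delta_{C'}$ for a state $C'$, whose weight depends only on $g$ and the weight of $C$.*

*Proof.* (a) The submatrix is block triangular, with a break at each zero of $f$.

(b) Let the rows be $c_1<\dots<c_r$ and the columns $d_1<\dots<d_r$. Positivity of $f$ gives $c_{i+1}\le d_i$. First keep indeterminates on the diagonal of $Y$. The minor is homogeneous and linear in each row and each column. A factorization therefore distributes the rows and columns among the factors, and every variable that occurs has its row and column in the same factor. The entries $(c_i,d_i)$ and $(c_{i+1},d_i)$ all occur, and they connect all rows and columns. So the minor is irreducible. It is not a diagonal variable, and it determines its rows and columns. After inverting the diagonal variables and rescaling the rows, it becomes a unit times the atom. Both claims follow.

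(c) The weight of $C$ is that of $D$ plus, for each atom, the indicator of its row set minus the indicator of its column set. To obtain $C'$, set the height to zero on excursions whose atoms make up $g$. ∎

For $i<l$ define the derivation $L_{il}=\sum_{h\ge l}y_{lh}\,\partial/\partial y_{ih}$, where $y_{ll}=1$. It replaces row $i$ of a minor by row $l$. Hence
$$L_{il}\Delta_j(A)=\begin{cases}\pm\Delta_j(A-i+l)&\text{if }i\in A,\ l\notin A,\\0&\text{otherwise.}\end{cases}\tag{1}$$
It kills every atom whose interval does not contain $[i,l]$.

## 3. Switches and pairs of columns

Let $C$ be a state with heights $f_j$. Suppose that columns $p,q$ and rows $s<t$ satisfy:

- $s\in C_q\setminus C_p$ and $t\in C_p\setminus C_q$;
- $C_p$ and $C_q$ agree on the rows strictly between $s$ and $t$;
- $f_q>0$ on $[s,t)$.

The corresponding *switch* replaces $C_p$ by $C'_p=C_p-t+s$ and $C_q$ by $C'_q=C_q-s+t$. It raises $f_p$ and lowers $f_q$ by one on $[s,t)$, so it gives a state of the same weight. Its inverse is a switch with $p$ and $q$ interchanged.

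The next lemma is in the spirit of White's exchange conjecture, which Schweig [Sc] proved for lattice path matroids.

**Lemma 2.** *Any two states of the same weight are connected by switches.*

*Proof.* Let $C\ne C^*$ have the same weight, and put $\delta_j=f^*_j-f_j$. It suffices to find a switch of $C$ that decreases $\sum_{j,x}|\delta_j(x)|$. For $l\in C_j$ and $i\notin C_j$, call $l\to i$ a *useful arc* of colour $j$ if either $i<l$ and $\delta_j>0$ on $[i,l)$, or $l<i$ and $\delta_j<0$ on $[l,i)$.

Let $l\in C_j\setminus C_j^*$. Then $\delta_j(l-1)>0$ or $\delta_j(l)<0$. Follow $\delta_j$ backwards in the first case, and forwards in the second, until it vanishes. This gives a useful arc from $l$ to some $i\in C^*_j\setminus C_j$. Since the weights agree, $i\in C_{j'}\setminus C^*_{j'}$ for some $j'$. Thus the useful arcs contain a directed cycle.

If $r$ lies strictly between the ends of a useful arc $l\to i$ of colour $j$, then $l\to r$ is useful when $r\notin C_j$, and $r\to i$ is useful when $r\in C_j$. In a cycle of length at least three, one of the two arcs at the smallest vertex passes over another vertex of the cycle. Such a cycle can therefore be shortened.

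Hence there are useful arcs $s\to t$ of colour $q$ and $t\to s$ of colour $p$, with $s<t$. Choose them with $t-s$ minimal. If $C_p$ and $C_q$ differed at a row $r$ between $s$ and $t$, there would be such a pair on $\{s,r\}$ or on $\{r,t\}$. So these two arcs define the required switch. ∎

**Lemma 3.** *If, in a switch, $C_p$ has $r$ excursions strictly between $s$ and $t$, then $M(D_p,D_q)\ge2^r$.*

*Proof.* Let these excursions be $[u_1,v_1],\dots,[u_r,v_r]$ from top to bottom, and put $u_{r+1}=t$. For $i\le r$ we have $u_i\in C_q\setminus D_p$ and $v_i\in D_p\setminus C_q$.

For $T\subseteq[r]$, obtain $A_T$ from $D_p$ by replacing $v_i$ with $u_i$ for all $i\in T$. Obtain $B_T$ from $C_q$ by replacing $u_i$ with $v_i$ for all $i\in T$. The pairs $(A_T,B_T)$ are states of $(D_p,D_q)$ of a single weight. We show that their polynomials are linearly independent.

Fix $T$. Put $b_i=v_i$ for $i\in T$, and $b_i=u_i$ otherwise. Apply the derivations $L_{b_i,u_{i+1}}$ in the order $i=r,\dots,1$. Each of them kills every $\Delta_p(A_{T'})$. By (1), their composite kills $\Delta_q(B_{T'})$ unless $B_{T'}$ contains every $b_i$, that is, unless $T'=T$. It sends $\Delta_q(B_T)$ to $\pm\Delta_q(C_q-u_1+t)$, which is nonzero because $f_q>0$ on $[u_1,t)$. So the coefficient of $T$ vanishes in any linear relation. ∎

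**Lemma 4.** *Let $p\neq q$, $A\le D_p$, $B\le D_q$ and $\emptyset\ne R\subseteq(A\setminus B)\cap[\alpha_p,\beta_q]$. Then $(D_p,D_q)$ has a subdiagram with at most $3|R|+2$ rows and with $M\ge|R|-1$.*

*Proof.* Represent $A$ and $B$ by matchings of $G_p$ and $G_q$, and discard the edges that do not meet $R$. The resulting sets still satisfy the hypothesis. Delete all rows except $R$, the endpoints of the remaining edges, $\alpha_p$ and $\beta_q$. At most $3|R|+2$ rows remain, and the hypothesis still holds.

Let $A^+$ be $A$ together with the first row not in $A$, and let $B^-=B-\max B$. For $r\in R$ we have $B^-+r\le D_q$, since $r\le\beta_q$. The same argument applied to complements gives $A^+-r\le D_p$, since $r\ge\alpha_p$. Put
$$\xi_r=\Delta_p(A^+-r),\qquad\eta_r=\Delta_q(B^-+r).$$
The products $\xi_r\eta_r$ come from states of a single weight. For $r<r'$ in $R$, formula (1) gives
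$$L_{rr'}\sum_{z\in R}c_z\,\xi_z\eta_z=(\pm c_r\pm c_{r'})\,\xi_r\eta_{r'}.$$
So all coefficients of a linear relation agree up to sign. The products therefore span a space of dimension at least $|R|-1$. ∎

We now recall the configurations of [MST, GLP]. Write a row of two columns as two bits, with 1 for a box, 0 for a hole and $*$ for either. Read from top to bottom, they are:

| | | | |
|---|---|---|---|
| (A) | $00,\ 10,\ {*1}$ | (D) | $01,\ 10,\ 11$ |
| (B) | $01,\ 00,\ 11,\ {1*}$ | (E) | $01,\ 10,\ 10,\ 01$ |
| (C) | $00,\ 00,\ 11,\ {1*}$ | (F) | $10,\ 01,\ 10,\ 01$ |

The two columns may be interchanged. We omit the unconstrained fourth row of (A) and (D), since appending an empty row does not change $\chi_D$.

**Lemma 5.** *For columns $p\ne q$ and $O=I_p\cap I_q$, the following are equivalent.*

1. *$M(D_p,D_q)=1$.*
2. *The two columns avoid* (A)–(F).
3. *Either $|O|\le1$, or both of the following hold:*
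   - (a) *$D_p$ and $D_q$ agree on $O$.*
   - (b) *If $i<l$ in $O$, with $i$ a hole and $l$ a box, then for each $j\in\{p,q\}$ we have $i=\alpha_j$ or $l=\beta_j$.*

*Proof.* The implication (1)⇒(2) is [MST, Proposition 3.11].

(2)⇒(3). Let $|O|\ge2$, and suppose that a row $r\in O$ reads $10$, with $p$ as the first column. Then $\alpha_p<r<\beta_q$. Row $\alpha_p$ reads $01$ by (A), and row $\beta_q$ reads $01$ by (D). If $\alpha_q<\alpha_p$ or $\beta_p>\beta_q$, we obtain (F), possibly with its columns interchanged. Hence $\alpha_p<\alpha_q<\beta_p<\beta_q$. Now row $\alpha_q$ reads $10$ by (A), and row $\beta_p$ reads $10$ by (D). These four rows form (E), a contradiction. By symmetry, (a) holds. A failure of (b) gives (B) or (C) on the rows $\alpha_j,i,l,\beta_j$.

(3)⇒(1). By Lemma 2, it suffices to show that every switch between $p$ and $q$ preserves $\Delta_C$. A switch has $[s,t]\subseteq O$, so (a) and (b) hold. In particular, $O$ begins with a common hole and ends with a common box.

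Consider the excursions of $C'_p$ and of $C_q$ that contain $[s,t]$. Suppose one of them, in column $j$, has height at least 2 at some $x\in[s,t)$. Then the last hole $i\le x$ and the first box $l>x$ of column $j$ violate (b). So both have height 1 on $[s,t)$.

If $s$ is a hole, both excursions begin at $s$. If $s$ is a box, then (b) with $l=s$ shows that $\alpha_p=\alpha_q$ is the only hole above $s$ in either column. Both excursions then begin there and have height 1 as far as $s$. The symmetric argument applies at $t$. So the two excursions have the same interval, contained in $O$, and the same heights. The switch just interchanges the parts of $C_p$ and $C_q$ in this interval, and this preserves the multiset of atoms. ∎

The theorem of [GLP] follows at once. If $D$ avoids (A)–(F), then every switch preserves $\Delta_C$, and Lemma 2 gives $M(D)=1$.

## 4. Bounding the number of rows

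We use the cyclic-module description of $\chi_D$, as in [KP]. Let $\mathfrak n$ be the Lie algebra spanned by the matrix units $E_{il}$ with $i<l$. Put
$$e_D=\bigotimes_je_{D_j}\in\bigotimes_j\Lambda^{|D_j|}\mathbb C^n,\qquad N=U(\mathfrak n)\,e_D,$$
where $e_A$ is the wedge of the standard basis vectors indexed by $A$. The module $N$ is spanned by the vectors $Ye_D=\sum_C\Delta_C(Y)\,e_C$, as $Y$ runs over the complex unitriangular matrices. Its weight spaces therefore satisfy $\dim N_a=\dim V_a$.

For a set $R$ of rows, let $N^R\subseteq N$ be generated from $e_D$ by the $E_{il}$ with $i,l\notin R$. Up to a shift of weights, $N^R$ is the module of the diagram obtained by deleting the rows in $R$. So deleting rows cannot increase $M$. Neither can deleting a column $j$, since $\Delta_j(D_j)=1$. This monotonicity goes back to [FMS].

Let $G=\bigcup_jG_j$. If $il\notin G$, then $E_{il}e_D=0$. The Poincaré–Birkhoff–Witt theorem therefore gives:

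**(PBW)** For any ordering of the edges of $G$, the module $N$ is spanned by the ordered monomials in the $E_{il}$, $il\in G$, applied to $e_D$.

**Proposition 6.** *Suppose that $M(D)>k$ and that deleting any row gives $M\le k$. Then $n\le12(k+1)(m-1)$.*

*Proof.* A single column has $M=1$, so $m\ge2$. We may therefore assume $n>3k+8$. Lemma 4 with $|R|=k+2$ then shows that
$$|(A\setminus B)\cap I_p\cap I_q|\le k+1\qquad\text{for all }p\ne q,\ A\le D_p,\ B\le D_q.\tag{2}$$
Fix $a$ with $\dim N_a>k$, and a state $C$ of weight $a$. Call a row $r$ *changed* if $r\in C_j\triangle D_j$ for some $j$. Call it *mixed* if two columns of $D$ whose windows contain $r$ disagree at $r$.

**Step 1: every row is changed or mixed.** Suppose $r$ is neither. An edge $ir$ of $G_j$ makes $r$ a box in $I_j$, and an edge $rl$ makes it a hole in $I_j$. So $G$ contains edges of at most one of these two kinds. The operators $E_{ir}$ lower the $r$-th coordinate of the weight, and the operators $E_{rl}$ raise it. Since $a_r$ equals the $r$-th coordinate of the weight of $D$, no monomial in (PBW) that contributes to $N_a$ involves $r$. Thus $N_a\subseteq N^{\{r\}}$, contradicting minimality.

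In particular, every row lies in some window. Call a row *private* if it lies in exactly one window, and *shared* otherwise. Private rows are changed, in exactly one column.

**Step 2: there are at most $4(k+1)(m-1)$ shared rows.** Order the columns with nonempty windows by increasing $\alpha_j$. Join each column after the first to an earlier column with the largest $\beta_j$. This gives a tree. If a row lies in $I_j$ and in an earlier window, then it lies in the window of the column to which $j$ was joined. So the columns whose windows contain a given row form a subtree.

By Step 1, every shared row lies in $I_p\cap I_q$ for some tree edge $pq$ such that $C_p,C_q,D_p,D_q$ do not all agree at that row. The row then belongs to one of
$$C_p\setminus C_q,\qquad C_q\setminus D_p,\qquad D_p\setminus D_q,\qquad D_q\setminus C_p.$$
Now (2) gives the bound.

**Step 3: no window has more private rows than shared rows.** Suppose $I_p$ does, and let $\Pi$ be its set of private rows. Call an edge $il$ of $G$ *long* if $[i,l]$ meets $\Pi$. A long edge belongs to $G_p$ and to no other $G_q$, so its operator kills $e_{D_q}$ for all $q\ne p$.

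Consequently, a monomial in long edges kills $e_D$ unless its edges form a matching $\phi$, with no repetitions. In that case it gives $\pm w_\phi$, where $w_\phi$ is $e_D$ with its $p$-th factor replaced by $e_{D_p\triangle\partial\phi}$.

Apply (PBW) with the long edges acting first. Then $N_a$ is spanned by vectors $Xw_\phi$, where $X$ is a monomial involving no index in $\Pi$. The weight forces $\Pi\subseteq\partial\phi$. Call a matching of long edges *admissible* if it covers $\Pi$. Since $\Pi$ is more than half of $I_p$, each admissible matching has an edge with both ends in $\Pi$. As $N_a\ne0$, the set $\Pi$ contains both a hole and a box of column $p$.

We claim that there are a hole $i\in\Pi$ and a box $l\in\Pi$ such that, for every admissible $\phi$, some matching $\phi'$ of long edges has $\partial\phi'=\partial\phi\setminus\{i,l\}$.

- Suppose $\Pi$ contains a box $l$ and a hole $i$ with $l<i$. The matching $\phi$ contains edges $i'l$ and $il'$. Replace them by $i'l'$, which is a long edge because $i'<l<i<l'$.
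- Otherwise all holes in $\Pi$ precede all boxes in $\Pi$. Let $i$ be the last hole and $l$ the first box in $\Pi$. Take an edge $i''l''$ of $\phi$ with both ends in $\Pi$, so that $i''\le i<l\le l''$. Interchange the partners of $i$ and $i''$, and then the partners of $l$ and $l''$. The result is a matching of long edges with the same endpoints, and it contains $il$. Remove this edge.

This proves the claim. Let $\Theta$ be the matrix unit $E_{il}$ acting on the $p$-th tensor factor alone; here $i>l$ is allowed. It commutes with $X$, so $Xw_\phi=\pm\Theta(Xw_{\phi'})$. All the vectors $Xw_{\phi'}$ lie in a single weight space of $N^{\{i,l\}}$, and that space has dimension at most $k$. So $\dim N_a\le k$, a contradiction.

**Conclusion.** Among three intervals with a common point, one is covered by the other two. Hence a shared row lies in at most two windows that have private rows. By Step 3, there are at most twice as many private rows as shared rows. Step 2 completes the proof. ∎

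## 5. An independence criterion

**Lemma 7.** *Let $g_1,\dots,g_r$ be atoms with pairwise disjoint intervals $[u_i,v_i]$. Then $\mathfrak p=(g_1,\dots,g_r)$ is a prime ideal of height $r$ in $\mathbb C[y]$, and it contains no other atom.*

*Proof.* The $g_i$ are irreducible and involve disjoint sets of variables. So $\mathbb C[y]/\mathfrak p$ is a tensor product over $\mathbb C$ of $r$ hypersurface domains and a polynomial ring. This gives the first claim.

Suppose another atom $h$ lies in $\mathfrak p$, and choose one whose interval $[s,t]$ is shortest. If $[s,t]\subseteq[u_i,v_i]$, set to zero every variable with an index outside $[u_i,v_i]$. This gives $g_i\mid h$, contradicting Lemma 1(b). So $[s,t]$ lies in none of these intervals.

Regard the column set of $h$ as a one-column diagram. Let $A$ be the row set of $h$, with height $f$. The set $A'=A-s+t$ has height $f-\mathbf 1_{[s,t)}\ge0$, and its excursions lie strictly between $s$ and $t$. Renumber so that the $g_i$ occurring among the atoms of $A'$ are $g_1,\dots,g_e$, from top to bottom. Apply to $h$ the derivations
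$$L_{s,v_1},\ L_{u_1,v_2},\ \dots,\ L_{u_{e-1},v_e},\ L_{u_e,t},$$
or just $L_{st}$ if $e=0$. None of these index pairs lies in a single interval $[u_i,v_i]$. So these derivations kill every $g_i$ and preserve $\mathfrak p$.

By (1), the result is, up to sign, the minor whose row set has height
$$f-\mathbf 1_{[s,t)}-\sum_{i\le e}\mathbf 1_{[u_i,v_i)}\ \ge\ 0.$$
Its atoms are the atoms of $A'$ other than $g_1,\dots,g_e$, together with atoms lying strictly inside the intervals of $g_1,\dots,g_e$. None of them is a $g_i$, and each has a shorter interval than $h$. So none lies in $\mathfrak p$, although their product does. This contradicts primality. ∎

Now let $K_1,\dots,K_r$ be pairwise disjoint intervals. For each $i$, fix a sequence of atoms $g_{i,1},\dots,g_{i,e_i}$ with intervals inside $K_i$. Repetitions are allowed. For a product of atoms $\mu$, define its *level* $\ell_i(\mu)$ to be the largest $h\in[0,e_i]$ such that $g_{i,1}\cdots g_{i,h}$ divides $\mu$.

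**Lemma 8.** *Products of atoms with pairwise distinct level vectors $(\ell_1,\dots,\ell_r)$ are linearly independent.*

*Proof.* In a nontrivial relation, take the term $\mu$ with lexicographically least level vector. Let $J=\{i:\ell_i(\mu)<e_i\}$. For $i\in J$, put $g_i=g_{i,\ell_i(\mu)+1}$, and let $b_i$ be the exponent of $g_i$ in $\mu$.

Every other term $\mu'$ has $\ell_i(\mu')>\ell_i(\mu)$ for some $i\in J$, and is then divisible by $g_i^{b_i+1}$. So $\mu$ lies in the ideal $(g_i^{b_i+1}:i\in J)$.

Localize at $(g_i:i\in J)$. By Lemma 7, the $g_i$ form a regular system of parameters, and $\mu$ is a unit times $\prod_{i\in J} g_i^{b_i}$. The completion is a power series ring in the $g_i$ over a field. In that ring, $\prod g_i^{b_i}$ does not lie in $(g_i^{b_i+1}:i\in J)$, a contradiction. ∎

## 6. Bounding the number of columns

**Proposition 9.** *Suppose that $M(D)>k$ and that deleting any column gives $M\le k$. Then $m\le50k\log_2(2k)$.*

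*Proof.* We may assume $m>2k$. Then every pair of columns has $M\le k$. By minimality, every window is nonempty.

**Step 1: the effect of a switch.** A switch removes the atoms of $C_p$ and $C_q$ whose intervals meet $[s,t]$, and inserts the atoms of $C'_p$ and $C'_q$ whose intervals meet $[s,t]$. All other atoms are unchanged. Each of $C_q$ and $C'_p$ contributes exactly one atom, and its interval contains $[s,t]$. The excursions of $C_p$ are disjoint, and Lemma 3 applies to both the switch and its inverse. Hence:

- **(S1)** Given two rows, at most three removed atoms have an interval containing one of them.
- **(S2)** With at most $2\log_2k$ exceptions, the interval of each removed or inserted atom contains $s$ or $t$.

**Step 2: a connected witness.** Choose $a$ with $\dim V_a>k$. By Lemma 2, we can list the states of weight $a$ so that each state after the first is one switch from an earlier one. Stop as soon as their polynomials span a space of dimension $k+1$. Divide these polynomials by their greatest common divisor, and let $\mathcal S$ be the set of quotients. Call two quotients *adjacent* if they come from states related by a switch.

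The set $\mathcal S$ is connected, has greatest common divisor 1, and spans a space of dimension $k+1$. By Lemma 1(c), its members are the polynomials of states of a single weight.

For each column $q$, some $\mu\in\mathcal S$ *needs* $q$, meaning that $C_q\ne D_q$ for every state $C$ with $\Delta_C=\mu$. Otherwise $\mathcal S$ would show that $M>k$ after deleting $q$.

**Step 3: chains of columns.** Choose a maximal family of disjoint pairs of columns, each pair having $M\ge2$. Comparing leading monomials gives $\dim UW\ge\dim U+\dim W-1$ for nonzero finite-dimensional spaces of polynomials. So $k$ such pairs would give $M>k$ on $2k<m$ columns. The family therefore has fewer than $k$ pairs. The set $Z$ of remaining columns has $|Z|>m-2k$, and every pair in $Z$ satisfies Lemma 5(3). Condition (b) there has two consequences for $p,q\in Z$.

- If $I_q\subseteq I_p$, the two windows share an endpoint. To see this, take $i=\alpha_q$ and $l=\beta_q$.
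- If neither window contains the other, they share at most two rows. Indeed, suppose $\alpha_p<\alpha_q<r<\beta_p<\beta_q$. If $r$ is a box, the pair $\alpha_q,r$ violates (b). If $r$ is a hole, the pair $r,\beta_p$ does.

List the distinct inclusion-maximal windows of columns in $Z$ as $K_1,K_2,\dots$ from top to bottom. Their first rows strictly increase, and $\min K_{i+1}\ge\max K_i-1$. So those whose indices lie in one residue class modulo 3 are pairwise disjoint.

Assign each column of $Z$ to some $K_i$ containing its window. At least half of the columns assigned to $K_i$ share the same endpoint with $K_i$, and their windows form a chain under inclusion. Let $e_i\ge1$ be the number of columns in this chain. For some residue class $T$ modulo 3,
$$\sum_{i\in T}e_i\ge|Z|/6.\tag{3}$$

**Step 4: a long chain produces many levels.** Fix $i\in T$ and write $e=e_i$. Let the chain consist of columns $q_1,\dots,q_e$, with $I_{q_1}\supseteq\dots\supseteq I_{q_e}$. Any two of them agree on the smaller window, by Lemma 5(3)(a).

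Choose $\mu\in\mathcal S$ that needs $q_e$, and a state $C$ with $\Delta_C=\mu$. Each $C_{q_h}$ has an excursion. Otherwise we could move all excursions of column $q_e$ to column $q_h$ without changing $\mu$. Choose one atom from each of the $e$ columns, and let $P$ be their product. Then $P$ divides $\mu$.

If $e\ge2$, apply Lemma 5(3)(b) to $q_1,q_2$. It shows that every excursion in columns $q_2,\dots,q_e$ contains an endpoint of $I_{q_2}$. So, for any $e$, all but at most one of the $e$ factors of $P$ have an interval containing one of two fixed rows.

List $\mathcal S$ as $\nu_0=\mu,\nu_1,\dots$, with each later term adjacent to an earlier one. Put
$$P_h=\gcd(P,\nu_0,\dots,\nu_h).$$
This sequence descends under divisibility from $P$ to 1. The quotient $P_{h-1}/P_h$ divides $P$. It also divides the product of the atoms removed in a switch from an earlier term to $\nu_h$, because $P_{h-1}$ divides that earlier term. By (S1), it has at most four irreducible factors. So the sequence drops strictly at least $e/4$ times.

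Order the factors of $P$ so that each $P_h$ is an initial product, and use this sequence to define $\ell_i$. Write $|P_h|$ for the number of factors of $P_h$. Then $\ell_i(\nu_0)=e$, and at each strict drop
$$|P_h|\le\ell_i(\nu_h)<|P_{h-1}|.$$
Thus $\ell_i$ takes at least $1+e_i/4$ values on $\mathcal S$.

**Step 5: counting.** Fix one listing $\mu_0,\mu_1,\dots$ of $\mathcal S$ in which each later term is adjacent to an earlier one. Count the pairs $(h,i)$, with $h\ge1$ and $i\in T$, for which $\ell_i(\mu_h)$ differs from all earlier values of $\ell_i$. By Step 4, there are at least $\frac14\sum_{i\in T}e_i$ such pairs.

The terms $\mu_h$ that occur, together with $\mu_0$, have pairwise distinct level vectors. By Lemma 8 they are linearly independent, so at most $k$ indices $h$ occur.

A switch changes $\ell_i$ only if it removes or inserts an atom whose interval lies in $K_i$. The $K_i$ with $i\in T$ are disjoint. So by (S2), each $h$ occurs with at most $2+2\log_2k$ indices $i$. It follows that
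$$\sum_{i\in T}e_i\le8k\log_2(2k).$$
By (3), $m<2k+48k\log_2(2k)\le50k\log_2(2k)$. ∎

## 7. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* One direction is the monotonicity shown in Section 4. For the other, delete columns for as long as $M>k$ persists, and then do the same with rows. Propositions 9 and 6 bound the size of the result. There are finitely many diagrams of this size, and $M$ is computable for each by linear algebra.

For the lower bound on columns, take $r$ copies of $\{2\}$ and $s$ copies of $\{3\}$. The polynomials of the states are the monomials $y_{12}^{b}y_{23}^{c}y_{13}^{d}$ with $b\le r$ and $c+d\le s$. Fixing the weight amounts to fixing $b+d$ and $c+d$. So $M=\min(r,s)+1$. When $r=s=k$, all $2k$ columns are needed.

For the lower bound on rows, take $D=(\{n\},[2,n])$ with $n=k+2$. Then $\chi_D$ is the Schur polynomial $s_{(2,1^{n-2})}(x_1,\dots,x_n)$, so $M(D)=n-1=k+1$. Deleting the first or last row leaves only one nonempty window, which gives $M=1$. Deleting any other row gives the same diagram for $n-1$, which has $M=k$. So all $k+2$ rows are needed. ∎

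*Proof of Corollary B.* By [KP], $\mathfrak S_w=\chi_{D(w)}$, where
$$D(w)_j=\{i:\ w(i)>j,\ i<w^{-1}(j)\}.$$
The Rothe diagram of the pattern of $w$ on a set $Q$ of positions is the subdiagram of $D(w)$ on rows $Q$ and columns $w(Q)$. So passing to a pattern cannot increase $M$.

If $M(D(w))>k$, Theorem A gives a witness on rows $R$ and columns $J$ with $|R|\le n_k$ and $|J|\le m_k$. The Rothe diagram of the pattern on $Q=R\cup w^{-1}(J)$ contains this witness, and $|Q|\le m_k+n_k$.

The statement for key polynomials holds because every subdiagram of a skyline diagram is a skyline diagram. ∎

## 8. Proof of Theorem C

We use the shortest-negative-cycle argument from weighted and valuated matroid intersection [Fr, Mu]. The idea that the weight space $V_a$ already controls all torus invariants follows Howard's work on flag varieties [Ho].

Let $X^j$ be the submatrix of $Y$ on columns $D_j$, multiplied on the right by the inverse of its submatrix on rows $C_j$. Its columns are indexed by $C_j$, and its rows in $C_j$ form an identity matrix. By Cramer's rule, for $i\notin C_j$ the entry $X^j_{il}$ is, up to sign, the label of the arc $l\to i$ of colour $j$. It is zero if there is no such arc. For any list $C'$ with $|C'_j|=|C_j|$ for all $j$,
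$$\frac{\Delta_{C'}}{\Delta_C}=\pm\prod_j\det\big(X^j_{il}\big)_{i\in C'_j\setminus C_j,\ l\in C_j\setminus C'_j}.\tag{4}$$
Each nonzero term in the expansion of (4) is, up to sign, the product of the labels of a set of arcs. If $C'$ has weight $a$, this set has equal in-degree and out-degree at every vertex, so it decomposes into directed cycles. Therefore condition (2) of the theorem makes all these ratios constant. This proves (2)⇒(1).

Let $F$ be the field generated over $\mathbb C$ by the ratios $\Delta_{C'}/\Delta_C$, for states $C'$ of weight $a$. Its transcendence degree is at most $\dim V_a-1$.

**Claim.** *Every cycle label is algebraic over $F$.*

Suppose a cycle label $\pi$ is transcendental over $F$. Extend the valuation $-\deg_\pi$ of $F(\pi)$ to a valuation $v$ of $\mathbb C(y)$. Then $v$ vanishes on $F^\times$, and $v(\pi)<0$. For a multiset of arcs, let $v$ denote the sum of the valuations of their labels. Among the cycles with negative valuation, consider those with the fewest arcs. Among these, choose $\gamma$ with $v(\gamma)$ least.

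For each arc $l\to i$ of $\gamma$, of colour $j$, replace $l$ by $i$ in $C_j$. This gives a list $C'$ of weight $a$, and $\gamma$ gives one term of (4). Any other nonzero term is a set of arcs $\gamma'$ on the same vertices. It has one arc entering and one arc leaving each vertex, and the leaving arc has the same colour as in $\gamma$.

An arc of $\gamma'$ that is not in $\gamma$ therefore has a different head from the arc of $\gamma$ with the same tail. Together with a path in $\gamma$, it forms a cycle shorter than $\gamma$. Decompose the multiset $\gamma+\gamma'$ into cycles, starting with this one. The total length is $2|\gamma|$, and no cycle is longer than $\gamma$. So at most one of the cycles has length $|\gamma|$. Such a cycle has valuation at least $v(\gamma)$, and the shorter ones have nonnegative valuation. Hence $v(\gamma)+v(\gamma')\ge v(\gamma)$, that is, $v(\gamma')\ge0$.

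So $\gamma$ is the unique term of least valuation in (4). Thus $\Delta_{C'}\ne0$, the list $C'$ is a state, and $v(\Delta_{C'}/\Delta_C)=v(\gamma)<0$. This contradicts the vanishing of $v$ on $F^\times$ and proves the claim.

The claim gives $\tau\le\dim V_a-1$. If $\dim V_a=1$, every cycle label is therefore constant. By Lemma 1, a cycle label is a Laurent monomial in pairwise non-proportional irreducible polynomials, so it equals 1. This proves (1)⇒(2).

Repeating every column of $D$ and $C$ exactly $t$ times only repeats the arcs of the exchange digraph. So condition (2) holds for $tC$ if and only if it holds for $C$. This proves the equivalence with (3).

It remains to give the algorithm. Form a network with the following arcs:

- from a source to each row $i$, with capacity $a_i$;
- from row $i$ to a node $(i,j)$, for each column $j$, with capacity 1;
- from $(i,j)$ to each box $l\ge i$ of column $j$, with capacity 1;
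- from each box to a sink, with capacity 1.

A state of weight $a$ exists exactly when some integral flow saturates all source and sink arcs, and such a flow exhibits a state $C$. If there is none, the coefficient is 0.

Otherwise, store each arc label as its vector of exponents on atoms. By Lemma 1, an atom is identified by its row and column sets, so no determinant needs to be expanded. Condition (2) holds exactly when, on each strongly connected component, these vectors are the differences of a function on the vertices. Define that function along a spanning tree and check the remaining arcs. All these steps take polynomial time. ∎
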